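# Sharp Brownian approximation of Poisson processes and random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coutin and Decreusefond proved that the normalized Poisson process of intensity $\lambda$ approaches Brownian motion in Besov–Liouville spaces at rate $\lambda^{-1/2}$, for test functionals with three bounded derivatives. We find the exact smoothness threshold for this rate, which is always less than three. We then treat Lipschitz functionals, that is, the Wasserstein distance. In $L^2[0,1]$ this distance equals $\sqrt{\log\lambda/(12\sqrt3\,\pi\lambda)}+O(\lambda^{-1/2})$. For random walks the leading term is multiplied by the absolute skewness, so the logarithm disappears for simple random walk. In the other Besov–Liouville spaces we obtain the sharp order under a moment condition with optimal exponent.

## 1. Introduction

Let $B$ be a Brownian motion on $[0,1]$, let $N$ be a unit-rate Poisson process, and put $N_\lambda(t)=\lambda^{-1/2}(N(\lambda t)-\lambda t)$. Let $\xi_1,\xi_2,\dots$ be i.i.d. real variables with mean $0$ and variance $1$. Let $X_n$ be the polygonal line with $X_n(j/n)=n^{-1/2}(\xi_1+\dots+\xi_j)$.

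For $0\le\beta<1/2$, let $H_\beta=\mathcal I_{\beta,2}$ be the Besov–Liouville space, normed by $\|I_{0+}^\beta f\|_{H_\beta}=\|f\|_{L^2}$. Thus $H_0=L^2[0,1]$. Let $W_{p,\beta}$ be the $p$-Wasserstein distance between laws on $H_\beta$.

For $s=q+\vartheta$ with $q\in\{1,2\}$ and $0<\vartheta\le1$, put
$$d_s(X,X')=\sup_F|EF(X)-EF(X')|.$$
Here $F:H_\beta\to\mathbb R$ has derivatives of orders $1,\dots,q$ bounded by $1$, and $\nabla^qF$ is $\vartheta$-Hölder with constant $1$. We use operator norms, so the class for $s=3$ contains that of [CD13].

### Previous results

- Following Barbour [Ba], the main theorem of [CD13] gives the rate $\lambda^{-1/2}$ for $N_\lambda$ with three derivatives; see also [BCD]. For general sums in infinite dimension, three derivatives cannot be dispensed with [BG].
- For Lipschitz functionals, [CD20] obtains $n^{-1/6+\eta/3}\log n$ in the related spaces $W^{\eta,p}$, $p\ge3$. This is still the benchmark quoted in [CKD].
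- Under exponential moments, [KMT] gives $n^{-1/2}\log n$ in the uniform norm. For the Poisson process, computing mean squares in that dyadic construction gives upper bounds of order $\sqrt{\log\lambda/\lambda}$ in $H_0$ and $\lambda^{\beta-1/2}$ in $H_\beta$, $\beta>0$. We do not claim these two upper bounds as new.
- Under four moments, the Wasserstein bound of Fang, Su, Wang and Wang [FSWW] gives $W_{2,\beta}(X_n,B)=O(n^{-(1-2\beta)/(4-4\beta)})$. Its coordinatewise form was conjectured there; see Ruan [Ru]. After the best rescaling of coordinates, that form yields $n^{\beta-1/2}$ for $\beta>0$ and $n^{-1/2}\log n$ for $\beta=0$, again under four moments.

### New results

**Theorem A.** Let $E\xi_1^4<\infty$, $\kappa=E\xi_1^3$ and $1\le p\le2$. Then
$$\sqrt n\;W_{p,0}(X_n,B)=|\kappa|\sqrt{\frac{\log n}{12\sqrt3\,\pi}}+o\big(\sqrt{\log n}\big).$$
If $E|\xi_1|^{4+\delta}<\infty$ for some $\delta>0$, the error term is $O(1)$. Likewise,
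$$\sqrt\lambda\;W_{p,0}(N_\lambda,B)=\sqrt{\frac{\log \lambda}{12\sqrt3\,\pi}}+O(1).$$

In particular, for each $n$, simple random walk $(S_j)$ can be coupled with a Brownian motion so that $n^{-1}\sum_{j\le n}E(S_j-B_j)^2$ is bounded by an absolute constant. This is impossible for a walk with four moments and $\kappa\ne0$.

**Theorem B.** Let $0<\beta<1/2$ and $1\le p\le2$. If $E|\xi_1|^{4-4\beta}<\infty$, then $W_{p,\beta}(X_n,B)\asymp n^{\beta-1/2}$. Likewise $W_{p,\beta}(N_\lambda,B)\asymp\lambda^{\beta-1/2}$. Conversely, $W_{2,\beta}(X_n,B)=O(n^{\beta-1/2})$ implies $E|\xi_1|^r<\infty$ for all $0<r<4-4\beta$.

**Theorem C.** Let $0\le\beta<1/2$, $1<s\le3$ and
$$s_*=\min\Big\{\frac1{1-2\beta},\ \frac3{2-2\beta}\Big\}<3.$$
If $s>s_*$, then $d_s(N_\lambda,B)\asymp\lambda^{-1/2}$ as $\lambda\to\infty$. If $s<s_*$, then $\sqrt\lambda\,d_s(N_\lambda,B)\to\infty$.

Theorem C strengthens the main theorem of [CD13] for every $\beta$. Theorem A is the main result. To my knowledge, its constant, its lower bound and the removal of the logarithm for $\kappa=0$ are new. We do not settle the endpoint $s=s_*$ or the constants for $\beta>0$.

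**Method.** We transport the walk along an Ornstein–Uhlenbeck flow, as in Otto–Villani [OV], but the flow is that of the discrete stochastic heat equation. Its velocity is estimated by exchangeable pairs and Hermite expansions, an idea of Bonis [Bo]. Our pairs *swap* two steps, which barely disturbs the low frequencies.

Step 2 of Lemma 4 is modelled on the Boltzmann–Gibbs principle [KL]. The constant comes from linearizing the transport problem, as in the matching problem [AST]. The potential is a smoothed version of the Wick cube that gives the first Edgeworth correction (see [CM]).

**Notation.** Constants $C,c$ depend only on $\beta$, $s$ and the law of $\xi_1$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $|\cdot|_p$ for the $\ell^p$ norm, and $|\cdot|=|\cdot|_2$. Products and powers of vectors are coordinatewise.

## 2. Reduction to $\mathbb R^n$

Put $\mu_k=(k-\frac12)\pi$, $e_k(t)=\sqrt2\cos\mu_kt$ and $f_k(t)=\sqrt2\sin\mu_kt$. When $\varphi(1)=0$, write $\int\varphi\,dx=-\int\varphi'x\,dt$. For $\beta<1/2$, $H_\beta$ is the Sobolev space $H^\beta(0,1)$ with an equivalent norm [GLY]. Hence
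$$\|x\|_{H_\beta}^2\asymp\sum_k\mu_k^{2\beta}\langle x,f_k\rangle^2=\sum_k\mu_k^{2\beta-2}\Big(\int e_k\,dx\Big)^2.\tag{1}$$
By Hölder's inequality, for $y\in H^1$ with $y(0)=0$ and $\varphi\in C_c^\infty(0,1)$,
$$\|y\|_{H_\beta}\le C\|y\|_{L^2}^{1-\beta}\|y'\|_{L^2}^\beta,\qquad \Big|\int\varphi\,dx\Big|\le C\|\varphi\|_{L^2}^\beta\|\varphi'\|_{L^2}^{1-\beta}\|x\|_{H_\beta}.\tag{2}$$

On $\mathbb R^n$, with the convention $x_{n+1}=0$, define
$$(\mathsf Dx)_i=x_i-x_{i+1},\quad(\mathsf Ax)_i=\tfrac12(x_i+x_{i+1}),\quad L=n^2\mathsf D^{\mathsf T}\mathsf D,\quad P_t=e^{-tL},$$
$$\|x\|_*^2=\langle x,L^{-1}x\rangle=n^{-2}\sum_{j\le n}(x_1+\dots+x_j)^2.$$
With $\bar n=n+\frac12$, the vectors
$$v_k(i)=\bar n^{-1/2}e_k\big((i-\tfrac12)/\bar n\big),\qquad \tilde v_k(i)=\bar n^{-1/2}f_k(i/\bar n)\qquad(1\le k\le n)$$
form two orthonormal bases, with entries bounded by $\sqrt{2/n}$. They satisfy
$$Lv_k=\lambda_kv_k,\qquad n\mathsf Dv_k=\sqrt{\lambda_k}\,\tilde v_k,\qquad \lambda_k=4n^2\sin^2(\mu_k/2\bar n)\asymp k^2.$$
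For $t>0$ we always write
$$m=t^{-1/2},\qquad a=\sqrt{m/n}.$$
Then $\sum_kk^je^{-t\lambda_k}\le C_jm^{j+1}$ for $j\ge0$, and the entries of $P_t$ lie in $[0,Ca^2]$.

Let $\xi=(\xi_1,\dots,\xi_n)$, let $g$ be standard Gaussian in $\mathbb R^n$, and let $J$ be the linear map with $J\xi=X_n$. Write $W_{p,*}$ for the Wasserstein distance associated with $\|\cdot\|_*$.

**Lemma 1.**

(a) $W_{2,\beta}(B,Jg)\le Cn^{\beta-1/2}$. If $n=\lfloor\lambda\rfloor$ and $\xi_1+1$ is Poisson(1), then $W_{2,\beta}(N_\lambda,X_n)\le Cn^{\beta-1/2}$.

(b) $\|Jx\|_{H_\beta}^2\le C\sum_kk^{2\beta-2}\langle x,v_k\rangle^2$.

(c) $W_{p,0}(X_n,B)=W_{p,*}(\xi,g)+O(n^{-1/2})$ for $1\le p\le2$.

*Proof.* (a) Let $x$ be $N_\lambda-N_n$, or the difference between $B$ or $N_n$ and its polygonal interpolation of mesh $1/n$. The function $e_k$, extended by zero on $[1,\infty)$, is $Ck$-Lipschitz. The Itô isometry therefore gives $E(\int e_k\,dx)^2\le C\min(1,k^2/n^2)$. Now use (1).

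(b) Interpolate between $\|Jx\|_{L^2}\le C\|x\|_*$ and $\|(Jx)'\|_{L^2}=|x|$.

(c) Let $\bar Jx$ equal $Jx(j/n)$ on $((j-1)/n,j/n]$. Then $\|\bar Jx\|_{L^2}=\|x\|_*$ and $\|Jx-\bar Jx\|_{L^2}\le|x|/n$. Use (a). ∎

The centered Poisson(1) law has $\kappa=1$. So the Poisson statements in Theorems A and B follow from those for walks.

## 3. The coupling

Let $Z$ be standard Gaussian in $\mathbb R^n$, independent of all the steps. Define
$$Y_t=P_t\xi+(I-P_{2t})^{1/2}Z,\qquad S=P_t(I-P_{2t})^{-1/2},\qquad\eta=SZ,\qquad\zeta=\xi-\eta.$$
Then $Y_0=\xi$, $Y_\infty=Z$ and $\dot Y_t=-LP_t\zeta$. Put $\bar\zeta_t(y)=E[\zeta\mid Y_t=y]$.

Fix $t>0$, write $Y=Y_t$, and introduce the seminorm
$$\|U\|_Y=\operatorname{Var}\big(E[U\mid Y]\big)^{1/2}\le\|U\|_2.$$
For $j>n$ set $\eta_j=\zeta_j=0$, while $\xi_j$ still denotes the $j$th step. A centered function of such a $\xi_j$, multiplied by a function of $(\xi,Z)$, has zero conditional expectation given $Y$. We discard these terms without comment.

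For $d\ge1$ and $i\le n$, put
$$\Delta_i=\xi_{i+d}-\xi_i,\qquad\theta_i=\eta_i-\eta_{i+d},\qquad\Gamma=\operatorname{Cov}(\theta).$$
The covariance of $\mathsf D\eta$ has eigenvectors $\tilde v_k$ and eigenvalues $n^{-2}\lambda_k/(e^{2t\lambda_k}-1)\le a^4e^{-t\lambda_k}$. Since $\theta$ is a sum of $d$ shifts of $\mathsf D\eta$,
$$\|\Gamma\|_{\rm op}\le h^2,\quad\Gamma_{ii}\le\alpha^2,\qquad\text{where } h=da^2,\quad\alpha=C_0\,da^3.\tag{3}$$

**Lemma 2 (swap lemma).** Let $\chi_i=\chi(\xi_i,\xi_{i+1},\xi_{i+d})\in L^2$ change sign when $\xi_i$ and $\xi_{i+d}$ are exchanged. Put
$$c_\chi=\tfrac12E\chi_1\Delta_1,\qquad\omega_\chi=\|\chi_1\min(1,\alpha|\Delta_1|)\|_2.$$
If $F=u+QZ$ with a deterministic vector $u$ and matrix $Q$, then
$$\Big\|\sum_{i\le n}F_i(\chi_i+c_\chi\theta_i)\Big\|_Y\le C(1+h)\,\omega_\chi\,(E|F|^2)^{1/2}.$$

*Proof.* Let $G_i=\{\alpha|\Delta_i|\le1\}$ and
$$U_i=\tfrac12\chi_i1_{G_i}\big(1+e^{\Delta_i\theta_i-\Delta_i^2\Gamma_{ii}/2}\big).$$
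The vector $y=S\xi+Z$ generates the same $\sigma$-field as $Y$. Let $y^{(i)}$ be $y$ with $\xi_i$ and $\xi_{i+d}$ exchanged. The Gaussian shift formula and antisymmetry give, for bounded $f$,
$$E[U_if(y)]=\tfrac12E\big[\chi_i1_{G_i}\big(f(y)+f(y^{(i)})\big)\big]=0.$$
So $E[U_i\mid Y]=0$. Let $\delta_lU=Z_lU-\partial U/\partial Z_l$. Since $E[f(y)\delta_lU_i]=E[\partial_lf(y)U_i]$ for $f\in C_c^\infty$, we also have $E[\delta_lU_i\mid Y]=0$.

Expand in Wick powers:
$$\epsilon_i:=\chi_i+c_\chi\theta_i-U_i=\sum_{q\ge0}b_{q,i}\frac{:\!\theta_i^q\!:}{q!}.$$
Omitting the index $i$, the coefficients are
$$b_0=\chi1_{G^c},\qquad b_1=c_\chi-\tfrac12\chi\Delta1_G,\qquad b_q=-\tfrac12\chi\Delta^q1_G\quad(q\ge2).$$
Here $Eb_0=0$ by antisymmetry, and $Eb_1=\frac12E\chi\Delta1_{G^c}$.

Each $b_{q,i}$ is independent of all but at most seven of the $b_{q,j}$. For $q\ge1$, Schur's inequality bounds the operator norm of the matrix $(\Gamma_{ij}^q)$ by $h^2\alpha^{2q-2}$. Hence the term of order $q$ in $\langle u,\epsilon\rangle$ has second moment
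$$\frac1{q!}\sum_{i,j}u_iu_jE[b_{q,i}b_{q,j}]\Gamma_{ij}^q\le\frac{|u|^2}{q!}\Big(7\alpha^{2q}\operatorname{Var}b_q+h^2\alpha^{2q-2}(Eb_q)^2\Big).\tag{4}$$
We have $\alpha^{2q}\operatorname{Var}b_q\le\omega_\chi^2$ and
$$\alpha^{q-1}|Eb_q|\le\tfrac12E\big[|\chi\Delta|\min(1,\alpha|\Delta|)\big]\le\omega_\chi.$$
Different orders are orthogonal, so the lemma follows for $F=u$.

For $F=QZ$, note that $Z_l(\chi_i+c_\chi\theta_i)$ and $\delta_l(\chi_i+c_\chi\theta_i)$ differ by a constant. So the seminorm in question equals $\|\sum_l\delta_l\Xi_l\|_Y$, where $\Xi_l=\sum_iQ_{il}\epsilon_i$. The Gaussian divergence inequality gives
$$E\Big(\sum_l\delta_l\Xi_l\Big)^2\le\sum_lE\big(\Xi_l^2+|\nabla_Z\Xi_l|^2\big).$$
The right side weights the term of order $q$ by $q+1$. Apply (4) to each column of $Q$ and sum. ∎

Let $\omega(b)=\|\Delta_1\min(1,b|\Delta_1|)\|_2$. This function is nondecreasing, and $\omega(Kb)\le K\omega(b)$ for $K\ge1$. Taking $\chi_i=\Delta_i$, so that $c_\chi=1$, gives
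$$\Big\|\sum_{i\le n}F_i(\zeta_i-\zeta_{i+d})\Big\|_Y\le C(1+h)\,\omega(\alpha)\,(E|F|^2)^{1/2}.\tag{5}$$

**Proposition 3.** For all $t>0$ and $k\le n$,
$$\|\langle v_k,\bar\zeta_t(Y_t)\rangle\|_2\le C(1+m/k)^{3/2}\,\omega\big(\sqrt{k/n}\big).\tag{6}$$
There is a process $(T_t)_{0\le t\le\infty}$ such that $T_t$ has the law of $Y_t$, $\dot T_t=-LP_t\bar\zeta_t(T_t)$, and
$$\|\langle v_k,T_t-T_\infty\rangle\|_2\le C\,\omega\big(\sqrt{k/n}\big)\qquad\text{for all }t\ge0,\ k\le n.\tag{7}$$

*Proof.* Suppose $m\le n$. Take $d=\lfloor n/\max(m,k)\rfloor$ and $u_i=\sum_{0\le l<i/d}v_k(i-ld)$. Then $\sum_iu_i(\zeta_i-\zeta_{i+d})=\langle v_k,\zeta\rangle$, which is centered. Summing a geometric series gives $|u_i|\le\sqrt{2/n}/\sin(\mu_kd/2\bar n)$, so $|u|\le C(1+m/k)$. Also $h\le1$ and $\alpha\le C_0a$. Thus (5) implies (6).

If $m>n$, use instead $\|\langle v_k,\zeta\rangle\|_2\le C(1+m/k)$ and $(m/k)^{1/2}\omega(\sqrt{k/n})\ge\omega(1)>0$.

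The laws $\nu_t$ of $Y_t$ solve the continuity equation with velocity $b_t=-LP_t\bar\zeta_t$. We use the superposition principle [AGS, Theorem 8.2.1]: a weakly continuous solution on a compact time interval, with $\iint|b_t|^r\,d\nu_t\,dt<\infty$ for some $r>1$, is the family of marginals of a random integral curve of $b$. Here $\|\dot Y_t\|_2\le C_n(1+t^{-1/2})e^{-\lambda_1t}$. So the principle applies with $r=3/2$ in the time variable $1-e^{-\lambda_1t}$, and it provides $T$.

Finally, (7) follows from (6) and Minkowski's inequality, because
$$\int_0^\infty\lambda_ke^{-t\lambda_k}\big(1+(t\lambda_k)^{-3/4}\big)\,dt\le C.\qquad∎$$

**Upper bound in Theorem B.** For $0<\beta<1/2$ and $K>0$ we have $\sum_kk^{2\beta-2}\min(1,k/K)\le CK^{2\beta-1}$. By (7) and Lemma 1(b),
$$E\|J(T_0-T_\infty)\|_{H_\beta}^2\le C\,E\Big[\Delta_1^2\sum_kk^{2\beta-2}\min\big(1,k\Delta_1^2/n\big)\Big]\le Cn^{2\beta-1}E|\Delta_1|^{4-4\beta}.$$
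Conclude with Lemma 1(a). ∎

## 4. The leading term of the coupling

Now assume $E\xi_1^4<\infty$, so that $\omega(b)\le Cb$. Set
$$\varpi(b)=\big\|(1+\xi_1^2+\xi_2^2+\xi_3^2)\min(1,b|\xi_1-\xi_2|)\big\|_2,\qquad\varepsilon(b)=\varpi(b)^{1/5}.$$
The function $\varpi$ is bounded and nondecreasing, and it tends to $0$ at $0$. It satisfies $\varpi(Kb)\le K\varpi(b)$ for $K\ge1$, hence $\varpi(b)\ge cb$ for $b\le1$. If $E|\xi_1|^{4+\delta}<\infty$, then $\varpi(b)=O(b^c)$ for some $c>0$.

Take $g=T_\infty$ and define
$$\mathcal R_t=\bar\zeta_t(T_t)-\tfrac\kappa2\big((P_tg)^2-E(P_tg)^2\big),\qquad \Sigma_\gamma(t)=\sum_k(t\lambda_k)^\gamma e^{-t\lambda_k}E\langle v_k,\mathcal R_t\rangle^2.$$

**Lemma 4.** If $a\le1$, then $\Sigma_1(t)\le C\varepsilon(a)^2/(nt)$.

*Proof.* Fix $k$ and let $u=\tilde v_k$. Write $U\approx U'$ if $\|U-U'\|_Y\le Ca^3\varepsilon(a)$. Put $F_i=u_i(\mathsf D\eta)_i$. This vector is linear in $Z$, and (3) gives
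$$E|F|^2\le Ca^6,\qquad\|\operatorname{Cov}F\|_{\rm op}\le2a^4/n.$$

*Step 1: isolating the first Wick term.* Repeat the proof of Lemma 2 with $d=1$ and $\chi_i=\Delta_i$. Subtract $(1-\frac12\Delta_i^2)\theta_i$ from $\epsilon_i$, which replaces $b_1$ by $\frac12\Delta^21_{G^c}$. The resulting coefficients satisfy, for all $q\ge0$,
$$\alpha^{2q}\operatorname{Var}b_q\le\alpha^2E\big[\Delta^4\min(1,\alpha^2\Delta^2)\big],\qquad\alpha^{q-1}|Eb_q|\le\alpha E|\Delta|^3.$$
By (4), the remainder has norm at most $C\alpha(\varpi(\alpha)+h)$, where $\alpha=C_0a^3$ and $h=a^2$. Hence
$$\langle u,\mathsf D\zeta\rangle\approx\sum_iF_i\big(\tfrac12(\xi_{i+1}-\xi_i)^2-1\big).$$

*Step 2: replacing local functions by their linear part.* Let $\psi(x)=x^2-1-\kappa x$, so that $E\psi(\xi_1)=E\xi_1\psi(\xi_1)=0$. We have
$$\tfrac12(\xi_{i+1}-\xi_i)^2-1=\tfrac\kappa2(\xi_i+\xi_{i+1})+\tfrac12\psi(\xi_i)+\tfrac12\psi(\xi_{i+1})-\xi_i\xi_{i+1}.$$
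We claim that $\sum_iF_i\Psi(\xi_i,\xi_{i+1})\approx0$ for $\Psi(x,x')=\psi(x)$ and for $\Psi(x,x')=xx'$.

Let $M=1+\varpi(a)^{-2/5}$ and $K=\lceil Ma^{-2}\rceil$. For $2\le d\le K+1$, apply Lemma 2 to
$$\chi_i=\Psi(\xi_i,\xi_{i+1})-\Psi(\xi_{i+d},\xi_{i+1}).$$
Here $c_\chi=0$, $h\le CM$ and $\omega_\chi\le CM\varpi(a)$. Averaging over $d$, we may replace the sum in the claim by
$$\frac1K\sum_{d=2}^{K+1}\sum_{i\le n}F_i\Psi(\xi_{i+d},\xi_{i+1}),$$
with error at most $CM^2\varpi(a)a^3\le Ca^3\varepsilon(a)$.

To bound this average, condition on $Z$ and use orthogonality in the steps. For $\Psi=\psi$, its second moment is at most $C\|\operatorname{Cov}F\|_{\rm op}\,n/K\le Ca^6/M$. For $\Psi=xx'$, it equals $E|F|^2/K\le Ca^6/M$. Since $M^{-1/2}\le\varepsilon(a)$, the claim follows.

The term $\psi(\xi_{i+1})$ is handled in the same way after shifting $F$. Therefore
$$\langle u,\mathsf D\zeta\rangle\approx\kappa\langle F,\mathsf A\xi\rangle.$$

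*Step 3: replacing $\xi$ by a function of $Y$.* Let $w=P_tY$. Direct computation gives
$$\xi=w+(I-P_{2t})\zeta,\qquad\eta=w-P_{2t}\zeta.$$
Write $\langle F,\mathsf A(I-P_{2t})\zeta\rangle=\langle\tilde F,\mathsf D\zeta\rangle$, where $\tilde F=(\mathsf D^{\mathsf T})^{-1}(I-P_{2t})\mathsf A^{\mathsf T}F$. Since
$$\max_l\frac{n(1-e^{-2t\lambda_l})}{\sqrt{\lambda_l}}\le Ca^{-2},$$
we have $E|\tilde F|^2\le Ca^2$. By (5) with $d=1$, $\|\langle\tilde F,\mathsf D\zeta\rangle\|_Y\le Ca^4$.

Thus $\langle u,\mathsf D\zeta\rangle\approx\kappa\langle F,\mathsf Aw\rangle$. With $\bar\theta=E[\mathsf D\eta\mid Y]=\mathsf Dw-\mathsf DP_{2t}\bar\zeta_t$, this says
$$\operatorname{Var}\big\langle\tilde v_k,\ \mathsf D\bar\zeta_t-\kappa\,\bar\theta\cdot\mathsf Aw\big\rangle\le Ca^6\varepsilon(a)^2.\tag{8}$$
All quantities in (8) are functions of $Y$. From now on evaluate them at $T_t$, which has the same law.

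*Step 4: replacing $T_t$ by $g$.* Let $w'=P_tg$. For a random vector $x$ write $[x]_r=(n^{-1}\sum_iE|x_i|^r)^{1/r}$. From (7),
$$[w-w']_2\le Ca^2,\qquad[\mathsf D(w-w')]_2\le Ca^4.$$
By (5) with $d=1$, $\|\langle\tilde v_l,\mathsf D\bar\zeta_t\rangle\|_2\le Ca^3$ for every $l$. Hence $[\bar\theta-\mathsf Dw]_2\le Ca^4$. Gaussian moments, Jensen's inequality and $E\xi_1^4<\infty$ give
$$[\bar\theta]_6+[\mathsf Dw']_6\le Ca^3,\qquad[w]_4+[w']_6\le Ca.$$
Now $\mathsf Dw'\cdot\mathsf Aw'=\frac12\mathsf D(w'^2)$ and $[x]_3\le[x]_2^{1/3}[x]_4^{2/3}$. Therefore
$$\big[\bar\theta\cdot\mathsf Aw-\tfrac12\mathsf D(w'^2)\big]_2\le[\bar\theta]_6[w-w']_3+[\bar\theta-\mathsf Dw']_3[w']_6\le Ca^{13/3}.\tag{9}$$

The vector $\mathcal R_t$ is centered. Sum (8) with weights $e^{-t\lambda_k}$, and use Parseval's identity for (9):
$$\sum_ke^{-t\lambda_k}E\langle\tilde v_k,\mathsf D\mathcal R_t\rangle^2\le Cma^6\varepsilon(a)^2+Cna^{26/3}\le Cna^8\varepsilon(a)^2.$$
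The left side is $\Sigma_1(t)/(tn^2)$, and $tn^3a^8=1/(nt)$. ∎

For $0<\tau\le\infty$ define the cubic polynomial
$$\phi_\tau(x)=\frac16\int_0^\tau\sum_i\big((P_tx)_i^3-3P_{2t}(i,i)(P_tx)_i\big)\,dt,$$
and let $V=L\nabla\phi_\infty$.

**Proposition 5.** We have $E\|T_0-g-\kappa V(g)\|_*^2=o(n^{-1}\log n)$. If $E|\xi_1|^{4+\delta}<\infty$, this quantity is $O(1/n)$.

*Proof.* By the definitions, $T_0-g-\kappa V(g)=\int_0^\infty LP_t\mathcal R_t\,dt$. Apply Cauchy–Schwarz in each coordinate $v_k$, using $\int_0^\infty x^{-5/6}e^{-x}dx<\infty$. This gives
$$E\|T_0-g-\kappa V(g)\|_*^2\le C\int_0^\infty\Sigma_{5/6}(t)\,dt.$$
We have $\operatorname{Var}\langle v_k,(P_tg)^2\rangle=2\sum_{i,j}v_k(i)v_k(j)P_{2t}(i,j)^2\le Ca^2$. Together with (6), this yields
$$E\langle v_k,\mathcal R_t\rangle^2\le C(1+m/k)^3\,k/n.$$
Summing over $k$ gives three bounds:

- $\Sigma_{5/6}(t)\le Ct^{-2/3}n^{-1/3}$ for $t\le n^{-2}$;
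- $\Sigma_{5/6}(t)\le Ce^{-ct}/n$ for $t\ge1$;
- $\Sigma_{2/3}(t)\le C/(nt)$ for $n^{-2}\le t\le1$.

In the last range, Lemma 4 gives $\Sigma_{5/6}\le(\Sigma_{2/3}\Sigma_1)^{1/2}\le C\varepsilon(a)/(nt)$. Therefore
$$\int_0^\infty\Sigma_{5/6}(t)\,dt\le\frac Cn\Big(1+\int_{n^{-1/2}}^1\varepsilon(a)\frac{da}a\Big),$$
which proves both claims. ∎

## 5. Proof of Theorem A

### The constant

Put
$$\Theta(t)=\sum_{i,j}P_t(i,j)^3,\qquad\sigma_\tau^2=\frac16\int_0^\tau\Theta(t)\,dt.$$
Then
$$E\phi_\tau(\xi)=\kappa\sigma_\tau^2,\qquad E\phi_\tau(g)=0.\tag{10}$$
Let $c_{jkl}=\sum_iv_j(i)v_k(i)v_l(i)$, $\Lambda=\lambda_j+\lambda_k+\lambda_l$ and $\hat g_j=\langle g,v_j\rangle$. We have $\Theta(t)=\sum_{j,k,l}c_{jkl}^2e^{-t\Lambda}$ and
$$\langle v_k,\nabla\phi_\tau(g)\rangle=\frac12\sum_{j,l}c_{jkl}\frac{1-e^{-\tau\Lambda}}\Lambda(\hat g_j\hat g_l-1_{j=l}).$$
Symmetrizing in $j,k,l$ gives
$$E|L^{1/2}\nabla\phi_\tau(g)|^2=\frac16\sum_{j,k,l}c_{jkl}^2\frac{(1-e^{-\tau\Lambda})^2}\Lambda\le\sigma_\tau^2.\tag{11}$$

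The matrix $P_t$ is the kernel of a walk that jumps to each neighbour at rate $n^2$, is reflected at the left end, and is killed at $n+1$. Let $q_t$ be the kernel of the free walk on $\mathbb Z$, which has variance $2n^2t$. For $n^{-2}\le t\le1$, the local limit theorem gives
$$\sum_jq_t(j)^3=\frac{1+O(1/(n\sqrt t))}{4\sqrt3\,\pi n^2t}.$$
Both kernels are bounded by $C/(n\sqrt t)$. Coupling the walks until the free one leaves $[1,n]$ gives
$$\sum_{i\le n}\sum_{j\in\mathbb Z}|P_t(i,j)-q_t(j-i)|\le Cn\sqrt t.$$
Hence
$$\Theta(t)=\frac{1+O\big(\sqrt t+1/(n\sqrt t)\big)}{4\sqrt3\,\pi nt}.$$
Also $0\le\Theta\le n$ everywhere, and $\Theta(t)\le Ce^{-ct}/n$ for $t\ge1$. So for $n^{-2}\le\tau\le1$,
$$\sigma_\tau^2=\frac{\log(n^2\tau)+O(1)}{24\sqrt3\,\pi n},\qquad\sigma_\infty^2=\frac{\log n+O(1)}{12\sqrt3\,\pi n}.\tag{12}$$

### Upper bound

By (11), $E\|V(g)\|_*^2\le\sigma_\infty^2$. Proposition 5, (12) and Lemma 1(c) give the upper bound for $p=2$, and hence for all $p\le2$.

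### Lower bound

It suffices to treat $p=1$. There is a two-point law with mean $0$, variance $1$ and third moment $\kappa$. Proposition 5 places the corresponding step vector and $\xi$ close to the same law, that of $g+\kappa V(g)$, within the errors allowed in Theorem A. So we may assume that $\xi_1$ is bounded, and we must prove
$$W_{1,*}(\xi,g)\ge|\kappa|\sigma_\infty-Cn^{-1/2}.$$

Let $\tau=\exp(-\sqrt{\log n})$ and $\phi=\phi_\tau$. By (12), $\sigma_\tau=\sigma_\infty+O(n^{-1/2})$. Take any coupling of $\xi$ and $g$, and put $z=\xi-g$. Define
$$f(x)=|L^{1/2}\nabla\phi(x)|,\qquad A_{t,i}=|(P_t\xi)_i|+|(P_tg)_i|.$$
The identity $x^3-y^3-3y^2(x-y)=(x-y)^2(x+2y)$ gives
$$|\phi(\xi)-\phi(g)|\le f(g)\|z\|_*+\int_0^\tau\rho_t\,dt,\qquad\rho_t=\sum_iA_{t,i}(P_tz)_i^2.\tag{13}$$
Call an event *negligible* if its probability decays faster than every power of $n$, uniformly in $t\le\tau$. The variables $f(g)\|z\|_*$ and $\rho_t$ have $L^2$ norms bounded by a fixed power of $n$. So negligible events contribute $O(n^{-2})$ to their expectations.

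*The gradient term.* Since $\nabla^2\phi(x)=\int_0^\tau P_t\operatorname{diag}(P_tx)P_t\,dt$, we have
$$|\nabla f(x)|\le\int_0^\tau t^{-1/2}|P_tx|_\infty\,dt.$$
For $r=\log n$, $\||P_tg|_\infty\|_r\le C\sqrt r\,a$. The Maurey–Pisier inequality $\|f(g)-Ef(g)\|_r\le C\sqrt r\,\|\nabla f(g)\|_r$ [Pi] then gives
$$\|f(g)-Ef(g)\|_r\le Cr\tau^{1/4}n^{-1/2}.$$
Now $Ef(g)\le\sigma_\tau$ by (11), and $r\tau^{1/4}\to0$. By Markov's inequality, $\{f(g)>\sigma_\tau+n^{-1/2}\}$ is negligible.

*The remainder.* The convex function $x\mapsto|P_tx|_6$ is $Ca^{2/3}$-Lipschitz, because $|P_tx|\le|x|$ and $|P_tx|_\infty\le Ca|x|$. Its mean is at most $Cn^{1/6}a$ under either law.

For independent coordinates that are bounded or Gaussian, a convex $\ell$-Lipschitz function exceeds its mean by $b$ with probability at most $Ce^{-cb^2/\ell^2}$ (Talagrand's inequality and Gaussian concentration; see [Le]). Hence
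$$|A_t|_6\le Cn^{1/6}a$$
outside an event of probability $Ce^{-cm^{1/3}}$. This event is negligible because $m\ge\tau^{-1/2}$.

Since $|(P_tz)_i|\le A_{t,i}$, Hölder's inequality gives $\rho_t\le|A_t|_6^{3/2}|P_tz|^{3/2}$. Moreover $|P_tz|\le\min(m\|z\|_*,\ n^{1/3}|A_t|_6)$. Outside the negligible event, therefore,
$$\rho_t\le Cn^{-1/2}m^{3/4}\min\big(m\|z\|_*,\sqrt m\big)^{3/2}.$$
The integral of this bound over $t>0$ is
$$Cn^{-1/2}\int_0^\infty\min\big(m^{1/4}\|z\|_*^{3/2},\,m^{-1/2}\big)\frac{dm}m\le Cn^{-1/2}\|z\|_*.$$

Taking expectations in (13) and using (10), we obtain
$$|\kappa|\sigma_\tau^2\le(\sigma_\tau+Cn^{-1/2})\,E\|z\|_*+O(n^{-2}).$$
Thus $E\|z\|_*\ge|\kappa|\sigma_\tau-Cn^{-1/2}$ for every coupling. This proves Theorem A. ∎

## 6. Completion of Theorems B and C

### Lower bounds

Fix $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=0$ and $\int\varphi^2=1$. For an integer $K$ put
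$$\ell_i(x)=\sqrt K\int\varphi(Kt-i+1)\,dx(t),\qquad F=\frac1K\sum_{i\le K}\cos\ell_i.$$
By (2) and duality, $\sum_i\ell_i(x)^2\le CK^{2-2\beta}\|x\|_{H_\beta}^2$. The first three derivatives of $F$ are therefore bounded by $CK^{1/2-\beta}$, $CK^{1-2\beta}$ and $CK^{2-3\beta}$. Also $EF(B)=e^{-1/2}<0.61$.

For $K=n$ we have $F(X_n)=1$. Hence $W_{1,\beta}(X_n,B)\ge cn^{\beta-1/2}$, the lower bound in Theorem B.

For $K=\lceil10\lambda\rceil$, $\ell_i(N_\lambda)=0$ whenever the $i$th interval contains no jump. So $EF(N_\lambda)\ge2e^{-1/10}-1>0.8$. Interpolating the derivative bounds gives
$$d_s(N_\lambda,B)\ge c\,\lambda^{-\max\{s(1/2-\beta),\ s(1-\beta)-1\}}.$$
The maximum is less than $1/2$ exactly when $s<s_*$. This proves the last assertion of Theorem C.

Finally,
$$Ee^{i\int e_1dN_\lambda}=\exp\Big(-\frac12-\frac i{6\sqrt\lambda}\int e_1^3+O(1/\lambda)\Big),$$
and $\int e_1^3>0$. The test function $\sin(\int e_1\,dx)$ thus gives $d_s(N_\lambda,B)\ge c\lambda^{-1/2}$ for large $\lambda$.

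### The moment exponent in Theorem B

Suppose $W_{2,\beta}(X_n,B)=O(n^{\beta-1/2})$. Let $\ell(x)=\int_0^1x\,dt$, a bounded functional on $H_\beta$. Gaussian tails and Chebyshev's inequality give
$$\mathbb P(|\ell(X_n)|>2\log n)\le Cn^{2\beta-1}.$$
Now $\ell(X_n)=n^{-1/2}\sum_ic_i\xi_i$ with $c_i\ge1/2$ for $i\le n/2$. Symmetrization and Lévy's inequality for the largest summand yield
$$n\,\mathbb P\big(|\xi_1-\xi_2|>8\sqrt n\log n\big)\le Cn^{2\beta-1}.$$
So $\xi_1$ has all moments of order less than $4-4\beta$. Theorem B is proved. ∎

### Upper bound in Theorem C for $\beta<1/4$

Here $s_*=1/(1-2\beta)<2$. Since $d_{s'}\le2d_s$ for $s'>s$, we may assume $s_*<s\le2$.

We use the dyadic construction of [KMT]. Let $I$ be a dyadic interval of length $2^{-j}$ containing $\nu_I$ jumps. Given the counts at level $j$, the Haar coefficient of $dN_\lambda$ on $I$ is $(\lambda2^{-j})^{-1/2}$ times a sum of $\nu_I$ independent signs.

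By [Ri], an unnormalized sum of i.i.d. variables with four moments stays within bounded $W_2$ distance of the Gaussian with the same mean and variance. Couple the sum of signs accordingly with $\sqrt{\nu_I}\,\gamma_I$, where $\gamma_I$ is standard Gaussian given all previous levels. Do this conditionally independently over $I$. Couple the total count in the same way, as level $j=-1$. The resulting independent Gaussians are the Haar coefficients of $dB$.

Since $E(\sqrt{\nu_I}-\sqrt{\lambda2^{-j}})^2\le1$, each coefficient error has second moment at most $C\min(1,2^j/\lambda)$. It is also centered given the previous levels. Let $B_j$ and $D_j$ be the level-$j$ parts of $B$ and of $D=N_\lambda-B$. By (2), in the norm of $L^2(\Omega;H_\beta)$,
$$\|B_j\|\le C2^{j(\beta-1/2)},\qquad\|D_j\|\le C2^{j(\beta-1/2)}\min\big(1,\sqrt{2^j/\lambda}\big).$$
Conditional centering gives $E\,\nabla F(\sum_{i<j}B_i)[D_j]=0$ for every test function $F$. Taylor's formula then yields
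$$\begin{aligned}|EF(N_\lambda)-EF(B)|&\le\|D\|^s+\sum_j\Big\|\sum_{i\ge j}B_i\Big\|^{s-1}\|D_j\|\\&\le C(\lambda^{\beta-1/2}\log\lambda)^s+C\lambda^{-1/2}\sum_j2^{j(1/2-s(1/2-\beta))}.\end{aligned}$$
This is $O(\lambda^{-1/2})$ because $s(1/2-\beta)>1/2$.

### Upper bound in Theorem C for $\beta\ge1/4$

Here $s>s_*=3/(2-2\beta)\ge2$. By (1), we may compose $F$ with the projection onto finitely many $f_k$ and mollify. So assume that $F$ is smooth and depends on finitely many coordinates. The constants below do not depend on their number.

The mixed third difference of $F$ with increments $x_1,x_2,x_3$ is at most $C\|x_1\|_{H_\beta}\|x_2\|_{H_\beta}\|x_3\|_{H_\beta}^{s-2}$. By symmetry, it is at most $C\prod_i\|x_i\|_{H_\beta}^{s/3}$.

Let $F_\sigma(x)=EF(x+\sigma B)$. We claim that for Cameron–Martin directions $h_1,h_2,h_3$,
$$|\nabla^3F_\sigma[h_1,h_2,h_3]|\le C\sigma^{s-3}\prod_i\|h_i'\|_{L^2}^{1-s/3}\|h_i\|_{H_\beta}^{s/3}.\tag{14}$$
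Normalize $\|h_i'\|_{L^2}=1$ and put $\sigma'=\sigma/\sqrt3$. Splitting $B$ into three independent parts, we can write $\sigma B$ in law as $R+\sigma'\sum_i\gamma_ih_i$, where the $\gamma_i$ are independent standard Gaussians, independent of $R$. Integration by parts gives
$$\nabla^3F_\sigma(x)[h_1,h_2,h_3]=\sigma'^{-3}E\Big[\gamma_1\gamma_2\gamma_3\,F\Big(x+R+\sigma'\sum_i\gamma_ih_i\Big)\Big].$$
The value of $F$ here may be replaced by the third difference at $x+R$ with increments $\sigma'\gamma_ih_i$, since each added term is independent of some $\gamma_i$. This proves (14).

Split $1_{[r,1]}=\sum_k\mu_k^{-1}e_k(r)f_k$ into the blocks $2^j\le k<2^{j+1}$. The $j$th block has Cameron–Martin norm at most $C2^{j/2}$ and $H_\beta$ norm at most $C2^{j(\beta-1/2)}$. Since $s>s_*$, (14) gives
$$\big|\nabla^3F_\sigma[1_{[r,1]}^{\otimes3}]\big|\le C\sigma^{s-3}\Big(\sum_{j\ge0}2^{j(1/2-s(1-\beta)/3)}\Big)^3\le C\sigma^{s-3}.\tag{15}$$

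Finally let $\Phi(u)=EF_{\sqrt{1-u}}(\sqrt u\,N_{u\lambda})$, so that $\Phi(0)=EF(B)$ and $\Phi(1)=EF(N_\lambda)$. The variable $\sqrt uN_{u\lambda}$ is distributed as the value at time $u$ of a compensated compound Poisson process in $H_\beta$. Its jumps are $\lambda^{-1/2}1_{[r,1]}$, with intensity $\lambda\,dr$. The covariance of $B$ is $\int_0^1 1_{[r,1]}^{\otimes2}\,dr$.

Hence $\Phi'(u)$ is $\lambda$ times the mean remainder of the second-order Taylor expansion of $F_{\sqrt{1-u}}$ along such a jump. By (15),
$$|\Phi'(u)|\le C\lambda^{-1/2}(1-u)^{(s-3)/2},$$
which is integrable on $(0,1)$. This completes the proof of Theorem C. ∎
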